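\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title{A short proof of sine kernel asymptotics\\ for sparse Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Breuer's theorem that sufficiently sparse decaying
perturbations of the free Jacobi matrix have sine kernel asymptotics in the
bulk. It uses only the recursion relation, the Christoffel-Darboux formula and
one-variable calculus. It also shows that geometric growth of the perturbed
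sites is sparse enough, and gives a rate of convergence.
\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on $\bbR$ whose support is compact and
infinite, and let $p_0,p_1,\ldots$ be its orthonormal polynomials, with
positive leading coefficients. This note concerns the behavior of the
Christoffel-Darboux (CD) kernel
\[
K_n(y,z)=\sum_{k=0}^{n-1}p_k(y)p_k(z)
\]
when $y$ and $z$ are at distance $O(1/n)$ from a fixed point. Convergence to
the sine kernel on this scale, known as bulk universality, describes local
eigenvalue statistics in random matrix theory and forces the zeros of $p_n$ to
be asymptotically equally spaced (see \cite{Simon-CD}). Lubinsky
\cite{lubinsky} proved it for regular measures with a locally continuous
positive density, and Eichinger, Luki\'c and Simanek \cite{els} proved it, on
the scale $1/K_n(x,x)$, under a purely local condition on $\mu$.

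Breuer \cite{breuer} discovered that bulk universality can hold throughout an
interval even when $\mu$ is purely singular. His measures are spectral measures
of Jacobi matrices with off-diagonal entries $1$ and bounded real diagonal
entries $b_n$. This means that
\begin{equation}\label{rec}
p_n(x)=(x-b_n)p_{n-1}(x)-p_{n-2}(x)\quad(n\ge1),\qquad p_0=1,\quad p_{-1}=0.
\end{equation}
The diagonal is specified by real numbers $v_j\to0$ and positive integers
$N_1<N_2<\cdots$ through
\begin{equation}\label{sparse}
b_n=\begin{cases}v_j& n=N_j,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Put $\tau(x)=(4-x^2)^{-1/2}$. We prove Breuer's result
\cite[Theorem 1.1]{breuer} in the following stronger form.

\begin{theorem}\label{theorem}
Let $b_n$ be given by \eqref{sparse}, where $v_j\to0$ and $N_{j+1}\ge qN_j$ for
some $q>1$ and all $j$. Then for every $x\in(-2,2)$ and all $a,b\in\bbR$,
\begin{equation}\label{sine}
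\lim_{n\to\infty}\frac{K_n(x+\frac an,x+\frac bn)}{K_n(x,x)}
=\frac{\sin\big(\tau(x)(b-a)\big)}{\tau(x)(b-a)},
\end{equation}
where the right side is $1$ if $a=b$. More generally, \eqref{sine} holds for
any real sequence $\{b_n\}$ such that
\begin{equation}\label{eps}
\eps_n:=\frac1n\Big(1+\sum_{k=1}^n k|b_k|\Big)\longrightarrow0 .
\end{equation}
The error is $O(\eps_n)$, uniformly for $(x,a,b)$ in compact subsets of
$(-2,2)\times\bbR^2$.
\end{theorem}

\begin{remark*}
In \cite{breuer} it is assumed that $N_{j+1}/N_j\to\infty$ and, in addition,
that $N_{j+1}\ge\widetilde N_j(N_1,\ldots,N_j)$ for certain inexplicit
functions $\widetilde N_j$ which depend on $\{v_j\}$. The first assumption
already implies ours, so the second can be dropped.
\end{remark*}

In particular, the singular examples can be written down.

\begin{corollary}
For $N_j=j!$ and $v_j=j^{-1/2}$, the measure $\mu$ is purely singular and
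\eqref{sine} holds at every $x\in(-2,2)$.
\end{corollary}

\begin{proof}
Kiselev, Last and Simon \cite[Theorem 1.7]{kls} proved that $\mu$ is purely
singular continuous on $(-2,2)$ whenever $v_j\to0$, $N_{j+1}/N_j\to\infty$ and
$\sum v_j^2=\infty$. Outside $[-2,2]$ it is pure point by Weyl's theorem, as
$b_n\to0$. Theorem~\ref{theorem} applies with $q=2$.
\end{proof}

The proof in \cite{breuer} establishes \eqref{sine} for each truncation of the
perturbation, compares the kernels of successive truncations, and chooses the
$N_j$ inductively along an exhaustion of $(-2,2)$. Its estimates are carried out
in the complex plane, so that Cauchy's formula can supply the case $a=b$. The
analogs for Schr\"odinger operators \cite{bw} and for the unit circle \cite{bs}
also proceed by truncation and induction, although \cite{bs} handles $a=b$ and
$a\ne b$ together. More recently, Eichinger, Luki\'c and Woracek \cite{elw}
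characterized bulk universality with regularly varying scaling in terms of
tangent measures. For sparse decaying Jacobi matrices they show that $K_n(x,x)$
is regularly varying \cite[Lemma 9.3]{elw}, and they use Breuer's theorem as an
input to describe $\mu$ locally.

Our argument needs no truncations, no inductive choice of sites and no complex
values of $x$. We combine $p_n$ and $p_{n-1}$ into one nonvanishing function
$E_n$ and estimate $E_n'/E_n$. The estimate says that on the scale $1/n$ the
modulus of $E_n$ is almost constant and its argument is almost linear. The
numerator in the CD formula is essentially $\Im(\overline{E_n(y)}E_n(z))$, so
this gives the sine.

The tools are not new. The modulus and argument of $E_n$ are the Pr\"ufer (or
EFGP) variables of \cite{kls}. The idea of differentiating their recursion in the
spectral parameter, and using sparseness to control the result, also comes from
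\cite{kls}, where it serves to determine the spectral type; see Zlato\v s
\cite{zlatos} for geometrically growing sites. Lemma~\ref{lemma} is a variant of
those estimates, and we prove it in full. Expressing a reproducing kernel
through a modulus and a phase is standard in de Branges' theory \cite{db}. The
point of this note is that these two devices are all that
Theorem~\ref{theorem} requires.

Section 2 contains the estimate on $E_n'/E_n$, and Section 3 deduces the theorem
from it.

\section{Preliminaries}

For $x\in(-2,2)$ write $x=2\cos\theta$ with $\theta=\theta(x)\in(0,\pi)$. Primes
denote derivatives in $x$, so $\theta'=-\tau$. Define
\[
E_n=p_n-e^{-i\theta}p_{n-1}\qquad(n\ge0).
\]
By \eqref{rec}, $p_n$ and $p_{n-1}$ have no common zero, so $E_n$ does not vanish
on $(-2,2)$. We may therefore write $E_n=R_ne^{i\vphi_n}$ with smooth real
functions $R_n>0$ and $\vphi_n$, and set
\[
L_n=\frac{E_n'}{E_n}=(\log R_n)'+i\vphi_n' .
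\]
Since $E_0=1$, we have $L_0=0$. For $n\ge1$, the definition of $E_n$ and
\eqref{rec} give
\begin{equation}\label{step}
E_n=e^{i\theta}E_{n-1}-b_np_{n-1},\qquad
p_{n-1}\sin\theta=\Im E_n=\Im\big(e^{i\theta}E_{n-1}\big).
\end{equation}
In particular,
\begin{equation}\label{pbound}
|p_{n-1}|\le R_n/\sin\theta .
\end{equation}

\begin{lemma}\label{lemma}
Assume \eqref{eps}. Then, uniformly on each compact interval $I\subset(-2,2)$,
\[
L_n=-in\tau+O(n\eps_n).
\]
\end{lemma}

\begin{proof}
All estimates are on $I$, and $C$ denotes constants that depend only on $I$ and
on $\sup_k|b_k|$, which is finite because $|b_k|\le\eps_k$. By \eqref{step},
\begin{equation}\label{factor}
E_k=e^{i\theta}E_{k-1}(1-b_kg_k),\qquad
g_k=\frac{e^{-i\psi_k}\sin\psi_k}{\sin\theta},\qquad
\psi_k=\theta+\vphi_{k-1}.
\end{equation}
Since $\psi_k'=-\tau+\Im L_{k-1}$, we have $|g_k'|\le C(1+|L_{k-1}|)$. Also, by
\eqref{step} and \eqref{pbound},
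\[
\frac1{|1-b_kg_k|}=\Big|\frac{e^{i\theta}E_{k-1}}{E_k}\Big|
=\Big|1+\frac{b_kp_{k-1}}{E_k}\Big|\le C.
\]
Taking the logarithmic derivative of \eqref{factor} thus yields
\[
|L_k-L_{k-1}+i\tau|=\frac{|b_kg_k'|}{|1-b_kg_k|}\le C|b_k|\,(1+|L_{k-1}|).
\]
Summing over $1\le k\le n$, we get
\begin{equation}\label{sum}
|L_n+in\tau|\le Cn\eps_nM_n,\qquad\text{where}\quad
M_n=\max_{1\le k\le n}\ \max_I\frac{1+|L_{k-1}|}{k}.
\end{equation}
It remains to see that $M_n$ is bounded. Let $B=1+\max_I\tau$. Once $n$ is so
large that $C\eps_n\le\frac12$, \eqref{sum} gives
$(1+|L_n|)/(n+1)\le B+\frac12M_n$. Hence $M_{n+1}\le\max(M_n,2B)$ for all large
$n$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{theorem}}

\begin{proof}[Proof of Theorem \ref{theorem}]
The sparse sequences in the theorem satisfy \eqref{eps}. Indeed, for
$N_\ell\le n<N_{\ell+1}$,
\[
\eps_n\le\frac1n+\sum_{j=1}^{\ell}q^{j-\ell}|v_j|,
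\]
which tends to $0$ since $q>1$ and $v_j\to0$. So we assume only \eqref{eps}.

Let $(x,a,b)$ range over a compact subset of $(-2,2)$ times a square $[-A,A]^2$
with $A>0$. All $O$-terms below are uniform on this set. Put $y=x+a/n$ and
$z=x+b/n$. For large $n$, the points $x,y,z$ lie in a fixed compact subinterval
of $(-2,2)$. Apply the mean value theorem to $\log R_n$ and to $\vphi_n$. By
Lemma~\ref{lemma}, the smoothness of $\tau$ and the inequality $1/n\le\eps_n$,
\begin{gather}
R_n(y)R_n(z)=R_n(x)^2\big(1+O(\eps_n)\big),\label{modulus}\\
\vphi_n(z)-\vphi_n(y)=\tau(x)(a-b)+O\big(\eps_n|a-b|\big).\label{phase}
\end{gather}

The CD formula, which follows from \eqref{rec} by telescoping, reads
\[
(y-z)K_n(y,z)=p_n(y)p_{n-1}(z)-p_{n-1}(y)p_n(z).
\]
Multiplied by $\sin\theta(y)$, it becomes
\[
\sin\theta(y)\,(y-z)K_n(y,z)
=\Im\Big[\overline{E_n(y)}\,\big(p_n(z)-e^{-i\theta(y)}p_{n-1}(z)\big)\Big].
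\]
The second factor in the brackets differs from $E_n(z)$ by
$(e^{-i\theta(z)}-e^{-i\theta(y)})p_{n-1}(z)$, which is $O(|y-z|R_n(z))$ by
\eqref{pbound}. For $a\ne b$ we divide by $(a-b)R_n(y)R_n(z)$ and use
$y-z=(a-b)/n$ to obtain
\[
\frac{\sin\theta(y)\,K_n(y,z)}{nR_n(y)R_n(z)}
=\frac{\sin\big(\vphi_n(z)-\vphi_n(y)\big)}{a-b}+O\Big(\frac1n\Big)
=\frac{\sin\big(\tau(x)(a-b)\big)}{a-b}+O(\eps_n).
\]
The last step uses \eqref{phase} and $|\sin s-\sin t|\le|s-t|$. The right side is
bounded, so \eqref{modulus} and $\sin\theta(y)=(1+O(1/n))\sin\theta(x)$ give
\begin{equation}\label{final}
\frac{\sin\theta(x)}{nR_n(x)^2}\,K_n\Big(x+\frac an,x+\frac bn\Big)
=\frac{\sin\big(\tau(x)(a-b)\big)}{a-b}+O(\eps_n).
\end{equation}
The error bound is independent of $a-b$. By continuity, \eqref{final} therefore
holds for $a=b$ as well, with main term $\tau(x)\ge\frac12$. Dividing
\eqref{final} by its special case $a=b=0$ proves \eqref{sine} with error
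$O(\eps_n)$.
\end{proof}

\begin{remark*}
Theorem 1.1 of \cite{breuer} is stated for real $a,b$, but its proof also covers
a complex strip. Nothing is lost by working on the real line: a classical
argument of Laguerre and P\'olya extends \eqref{sine} to all $(a,b)\in\bbC^2$,
locally uniformly. Fix $x$ and denote the quotient on the left of \eqref{sine} by
$S_n(a,b)$. By Montel's theorem and the identity theorem, it suffices to show
that the $S_n$ are locally uniformly bounded on $\bbC^2$.

Fix $c\in\bbR$ and let $Q(t)=S_n(c+t,c)/S_n(c,c)$. A nonzero real linear
combination of $p_n$ and $p_{n-1}$ has only real zeros \cite[\S3.3]{szego}, so by
the CD formula $Q(t)=\prod_k(1-s_kt)$ with $s_k$ real. By Theorem~\ref{theorem},
there is $\delta>0$ such that $Q\ge\frac12$ on $[-\delta,\delta]$ for all large
$n$. Every factor is then positive there, and $1+u\le e^u$ gives
\[
\tfrac12\le Q(\pm\delta)\le e^{\mp\delta\sum s_k},\qquad
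\tfrac14\le Q(\delta)Q(-\delta)\le e^{-\delta^2\sum s_k^2}.
\]
So $\sum s_k$ and $\sum s_k^2$ are bounded in $n$. Since
$|Q(t)|^2\le\exp(-2\Re t\sum s_k+|t|^2\sum s_k^2)$, the $S_n(\cdot,c)$ are
locally uniformly bounded on $\bbC$. Next, by the CD formula,
$W_n(a,b)=(a-b)S_n(a,b)$ is a multiple of a $2\times2$ determinant, so
\[
W_n(a,b)W_n(0,c)=W_n(a,0)W_n(b,c)-W_n(a,c)W_n(b,0).
\]
For $c=\pi/(2\tau(x))$ we have $W_n(0,c)\to-1/\tau(x)\neq0$. Hence the $W_n$ are
locally uniformly bounded on $\bbC^2$, and so are the $S_n$, by the maximum
principle on the discs $|a-b|\le1$.
\end{remark*}

\end{document}
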